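\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{On the area requirements of $2$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how much area is needed for planar grid drawings of series-parallel graphs. For poly-line drawings we prove that the worst-case area over graphs with $n$ vertices is $n\cdot 2^{(1+o(1))\sqrt{\log n\log\log n}}$. This closes the gap between the $\Omega(n2^{\sqrt{\log n}})$ lower bound of Frati (2010) and the $O(n^{3/2})$ upper bound of Biedl (2011), and it improves both. For straight-line drawings we construct $2$-trees that require area $\Omega(n^{14/13})$. Hence series-parallel graphs do not in general have straight-line drawings of area $n^{1+o(1)}$, and bends can save a polynomial factor.
\end{abstract}

\section{Introduction}\label{se:intro}

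Area is among the oldest quality measures in graph drawing. Every planar graph with $n$ vertices has a planar straight-line grid drawing of area $O(n^2)$~\cite{FPP,Schnyder}, and some planar graphs need quadratic area even if their edges may bend. Much work has therefore gone into finding the classes of planar graphs that can be drawn in less space (see the survey~\cite{survey}).

This paper concerns series-parallel graphs, that is, subgraphs of $2$-trees. Biedl~\cite{Biedl} showed that they have poly-line drawings of area $O(n^{3/2})$. Frati~\cite{Frati} showed that some of them need area $\Omega(n2^{\sqrt{\log n}})$, with or without bends. These bounds and the general $O(n^2)$ bound for straight-line drawings are the ones recorded by Di~Battista and Frati~\cite{survey}, and we know of no later published asymptotic improvement. They leave open, in both drawing styles, whether area $n^{1+o(1)}$ is always sufficient. Bekos et al.~\cite{Bekos} met a similar gap for the span of weakly leveled planar drawings of these graphs, which they placed between $2^{\Omega(\sqrt{\log n})}$ and $O(\sqrt n)$.

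We show that the answer is positive for poly-line drawings and negative for straight-line drawings. Let
\[
 L(n)=2^{\sqrt{\log n\,\log\log n}},
\]
where all logarithms are binary. We prove that the worst-case poly-line area is $n\cdot L(n)^{1+o(1)}$, so that even the constant in the exponent is determined. The worst-case span is $L(n)^{1+o(1)}$. For straight-line drawings we prove a lower bound of $\Omega(n^{14/13})$, but we do not determine the optimal exponent.

Both lower bounds build on an idea of Bla\v{z}ej, Fiala and Liotta~\cite{BFL}, who proved that the edge-length ratio of $2$-trees can be $\Omega(\log n)$. They add several simplicial vertices to each edge, recursively, and find in every drawing a sequence of nested triangles in which first the area and then the perimeter decreases. We follow such sequences while measuring height in place of perimeter. With bends, this gives a gadget that multiplies the required height by $r$ while multiplying the number of vertices by $2^{O(r)}$ times the new height. Iterating the gadget produces the factor $\log\log n$. Without bends, we track area and height together and show that one of them drops substantially at every step. From Frati~\cite{Frati} we take the plan of bounding the shorter and the longer side of the drawing separately, the theorem on $K_{2,n}$ that bounds the longer side, and the use of many parallel paths to force one of them to stay between its endpoints.

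The upper bound also has close predecessors. Keeping the largest component at no extra cost and nesting smaller ones beside it goes back to Biedl~\cite{Biedl}, and Borrazzo and Frati~\cite{BF} decompose $2$-trees along linear pieces. Sabaei, Emami and Tousinejad~\cite{SET} recently adapted Biedl's construction to prove that the edge-length ratio of $2$-trees is $O(\log n)$. They place arbitrarily many nested vertices at fractional heights within one unit, which is not possible on a grid. Our construction nests only the few large components and fits all the others within the span of their edges.

Section~\ref{se:preli} fixes the notation and collects some tools. The lower and upper bounds for poly-line drawings are proved in Sections~\ref{se:lower} and~\ref{se:upper}, and Section~\ref{se:straight} treats straight-line drawings. Section~\ref{se:open} lists questions that remain open.

\section{Preliminaries}\label{se:preli}

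All drawings in this paper are planar, and their edges are polygonal curves. In a \emph{grid drawing} all vertices and bends have integer coordinates. Thus a grid drawing is a poly-line drawing unless we say that it is straight-line. The \emph{width}, \emph{height} and \emph{area} of a drawing are those of its axis-parallel bounding box. The embedding is never prescribed.

We identify vertices and edges with their images. We write $y(p)$ for the $y$-coordinate of a point $p$, and $h(X)$ for the height of a point set $X$. A \emph{level} is a horizontal line with integer $y$-coordinate. The \emph{span} of an edge $uv$ is $|y(u)-y(v)|$. A \emph{triangle} of a drawing is the closed region bounded by a $3$-cycle.

A \emph{$2$-tree} is built from one edge, its \emph{root}, by repeatedly choosing an edge $uv$ and adding a new vertex $w$ adjacent to $u$ and $v$. As in~\cite{BF}, we call $w$ an \emph{apex} of $uv$, and $uw$ and $vw$ the \emph{side edges} of $w$. The \emph{descendants} of $w$ are $w$ itself and the descendants of the apexes of its side edges. Their number is the \emph{weight} of $w$. Together with $u$ and $v$ they induce the \emph{branch} of $w$, which is a $2$-tree with root $uv$. To \emph{attach} a $2$-tree to an edge $e$ of another one means to identify its root with $e$.

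A $2$-tree with $n$ vertices has $2n-3$ edges, so for $n\ge3$ it has at least as many edges as vertices. Every series-parallel graph with at least two vertices is a spanning subgraph of a $2$-tree, so it is enough to consider $2$-trees.

The following graphs are those of~\cite{BFL}, except that we start from an edge and allow any number of apexes. The $2$-tree $T(m,0)$ is a single edge. For $d\ge1$, the root of $T(m,d)$ has $m$ apexes, and a copy of $T(m,d-1)$ is attached to each of their $2m$ side edges. An edge has \emph{rank} $j$ if it is the root of one of the copies of $T(m,j)$ used in this recursion. Note that $T(m,d)$ has at most $(2m+1)^d$ edges.

The first lemma is essentially Lemma~1 of~\cite{BFL}.

\begin{lemma}\label{lem:nested}
In any drawing of a $2$-tree, an edge $uv$ with at least $2k-1$ apexes has apexes $w_1,\dots,w_k$ whose triangles $\Delta_i=uvw_i$ are nested in the following sense. For $i<j$, the vertex $w_i$ lies in the interior of $\Delta_j$, and the path $uw_iv$ cuts $\Delta_j$ into $\Delta_i$ and the region bounded by the cycle $uw_ivw_j$.
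\end{lemma}

\begin{proof}
Each triangle on $uv$ is adjacent to this edge from one of its two sides, so $k$ of them use the same side. Let $w,w'$ be the apexes of two of these. One of the three paths $uv$, $uwv$, $uw'v$ runs inside the cycle formed by the other two and cuts its interior in two. This path is not $uv$, since the two triangles would then be on opposite sides of $uv$. Hence the $k$ triangles are totally ordered by inclusion, as claimed. \qed
\end{proof}

We often combine Lemma~\ref{lem:nested} with the following observation. Suppose that $w$ lies inside a cycle that contains no descendant of $w$. The descendants of $w$ induce a connected graph, so all of them, and all edges incident with them, lie in the closed region bounded by the cycle.

The only external result used in our proofs is the next one.

\begin{theorem}[Frati~\cite{Frati}]\label{thm:frati}
Every poly-line or straight-line grid drawing of $K_{2,n}$ has width or height $\Omega(n)$.
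\end{theorem}

The function $L$ enters both poly-line bounds through one computation. We write $a_i\sim b_i$ if $a_i/b_i\to1$.

\begin{lemma}\label{lem:sequences}
Let $(\alpha_i)$ and $(\beta_i)$ be real sequences such that $\beta_i\to\infty$, $\beta_{i+1}-\beta_i\sim\log\beta_i$, and $\alpha_{i+1}-\alpha_i\sim\beta_i$. Then $\alpha_{i+1}\sim\alpha_i$ and $\beta_i\sim\sqrt{\alpha_i\log\alpha_i}$.
\end{lemma}

\begin{proof}
Let $F(t)=t^2/(2\log t)$, so that $F'(t)\sim t/\log t$ as $t\to\infty$. Since $\beta_{i+1}\sim\beta_i$, the mean value theorem gives $F(\beta_{i+1})-F(\beta_i)\sim\beta_i\sim\alpha_{i+1}-\alpha_i$. By summation, $\alpha_i\sim F(\beta_i)$. It follows that $\alpha_{i+1}\sim\alpha_i$ and $\log\alpha_i\sim2\log\beta_i$, and therefore $\alpha_i\log\alpha_i\sim\beta_i^2$. \qed
\end{proof}

\section{A lower bound on the poly-line area of $2$-trees}\label{se:lower}

This section is devoted to the following bound.

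\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ there is a $2$-tree with $n$ vertices whose grid drawings all have width and height at least $L(n)^{1-o(1)}$ and area at least $n\cdot L(n)^{1-o(1)}$.
\end{theorem}

The proof alternates between two steps. Nested triangles turn a lower bound on the spans of all edges into a larger lower bound on the height (Lemma~\ref{lem:amplify}). Many parallel branches then turn a lower bound on the height back into a lower bound on the span of one edge (Lemma~\ref{lem:force}).

We call a drawn edge or path \emph{confined} if all its points other than its two ends lie strictly between the horizontal lines through these ends. A confined edge need not be $y$-monotone, but it leaves its lower end upwards and its upper end downwards.

\begin{lemma}\label{lem:amplify}
Let $r\ge0$ be an integer and let $s>0$. If every edge in a drawing of $T(7,3r)$ is confined and has span at least $s$, then the drawing has height at least $(r+1)s$.
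\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. For $r\ge1$, consider any triangle on the root. Let $u$ be its highest vertex and $v$ its middle vertex. The drawing has a vertex at least $s$ above $v$ and a vertex at least $s$ below $v$. Hence it suffices to find a copy of $T(7,3r-3)$ in one of the two closed half-planes bounded by the horizontal line through $v$. Since the edges are confined, a triangle lies in such a half-plane whenever its three vertices do.

The edge $uv$ has rank at least $3r-1$. Let $w_1,\dots,w_4$ be apexes of $uv$ as in Lemma~\ref{lem:nested}. Each of them is strictly above or strictly below $v$, which leaves two cases.

\begin{itemize}
\item[a)] Some $w_i$ with $i\ge2$ is above $v$. Then the triangle $uvw_i$ lies in the upper half-plane. It contains $w_1$ in its interior, and so it contains the copy attached to $vw_1$. This edge has rank at least $3r-2$.

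\item[b)] The vertices $w_2,w_3,w_4$ are below $v$. Let $D$ be the region bounded by the cycle $uw_2vw_4$. The edges $vw_2$ and $vw_4$ leave $v$ downwards, whereas $vu$ leaves $v$ upwards and runs outside $D$. Hence the angle of $D$ at $v$ contains only downward directions.

The edge $vw_3$ has rank at least $3r-2\ge1$. By Lemma~\ref{lem:nested} it has apexes $z$ and $z'$ such that $z$ is in the interior of the triangle $vw_3z'$. As $w_3$ lies in the interior of $D$, the edge $vz'$ runs in $D$. It therefore leaves $v$ downwards, and $z'$ is below $v$. Thus the triangle $vw_3z'$ lies in the lower half-plane. It contains the copy attached to $vz$, an edge of rank at least $3r-3$. \qed
\end{itemize}
\end{proof}

For a $2$-tree $P$ and an integer $H\ge1$, we define a $2$-tree $Q(P,H)$. Its root $uv$ has $2H+3$ apexes $w_1,\dots,w_{2H+3}$, and a copy of $P$ is attached to each edge $uw_i$.

\begin{lemma}\label{lem:force}
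Assume that every grid drawing of $P$ has height at least $s$. In every grid drawing of $Q(P,H)$ of height less than $H$, the root $uv$ has span at least $s$, and one of the paths $uw_iv$ is confined.
\end{lemma}

\begin{proof}
By reflection we may assume $y(u)\le y(v)$. Let $B_i$ be the drawing of the branch of $w_i$ without the edge $uv$ and without the points $u$ and $v$. The sets $B_i$ are connected and pairwise disjoint. We call $B_i$ \emph{high} if it has a point $p$ with $y(p)\ge y(v)$, and \emph{low} if it has a point $p$ with $y(p)\le y(u)$.

A high set $B_i$ has a highest point. This point lies on a level, because vertices and bends have integer coordinates. We claim that no three high sets have their highest points on the same level. Otherwise we keep only these three sets and the vertices $u$ and $v$, and we join the three highest points by segments to a new point $q$ above that level. This creates no crossing. But each of the three connected sets is now joined to $u$, $v$ and $q$, which gives a planar graph with a $K_{3,3}$ minor. The same argument applies to the lowest points of the low sets.

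The drawing meets at most $H$ levels. The number of these at or above $v$ plus the number at or below $u$ is at most $H+1$. Hence at most $2H+2$ sets are high or low, and some $B_i$ lies strictly between the levels of $u$ and $v$. The path $uw_iv$ is then confined. The copy of $P$ attached to $uw_i$ has height at most $y(v)-y(u)$, so $y(v)-y(u)\ge s$. \qed
\end{proof}

We now define $2$-trees $P_i$ and integers $s_i$. Let $P_0=K_3$ and $s_0=1$. Given $P_i$ and $s_i$, put
\[
 \beta_i=\log s_i,\qquad
 r_i=2+\Big\lfloor\frac{\beta_i}{\log(\beta_i+2)}\Big\rfloor,\qquad
 s_{i+1}=r_is_i .
\]
The graph $P_{i+1}$ arises from $T(7,3r_i)$ by attaching a copy of $Q(P_i,s_{i+1})$ to every edge.

\begin{lemma}\label{lem:height}
Every grid drawing of $P_i$ has height at least $s_i$.
\end{lemma}

\begin{proof}
This is clear for $i=0$. Assume it for $P_i$, and suppose that $P_{i+1}$ has a grid drawing of height less than $s_{i+1}$. Then Lemma~\ref{lem:force} applies to each attached copy of $Q(P_i,s_{i+1})$. We replace every edge of $T(7,3r_i)$ by the confined path found in its copy. These paths are internally disjoint, so we get a drawing of $T(7,3r_i)$ whose edges are confined and have span at least $s_i$. By Lemma~\ref{lem:amplify} its height is at least $(r_i+1)s_i>s_{i+1}$, a contradiction. \qed
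\end{proof}

It remains to compare $s_i$ with the size of $P_i$.

\begin{proof}[of Theorem~\ref{thm:lower}]
The graph $Q(P,H)$ has $1+(2H+3)(|E(P)|+1)\le11H|E(P)|$ edges. Hence $P_i$ has at most $2^{\alpha_i}$ edges, and so at most $2^{\alpha_i}$ vertices, where
\[
 \alpha_0=\log3,\qquad \alpha_{i+1}=\alpha_i+\log\big(11\cdot15^{3r_i}s_{i+1}\big).
\]
We have $\beta_i\to\infty$ and $\beta_{i+1}-\beta_i=\log r_i\sim\log\beta_i$. Since $r_i=o(\beta_i)$, we also have $\alpha_{i+1}-\alpha_i\sim\beta_i$. Thus Lemma~\ref{lem:sequences} applies.

Given $n$, take the largest $i$ with $2^{\alpha_i}\le n/2$. Then $\alpha_i\sim\log n$, and hence $s_i=2^{\beta_i}\ge L(n)^{1-o(1)}$. Add new apexes to the root of $P_i$ until there are $n$ vertices. By Lemma~\ref{lem:height}, applied also after a rotation by a right angle, every grid drawing of this $2$-tree has width and height at least $s_i$. The graph contains $K_{2,\lceil n/2\rceil}$, so by Theorem~\ref{thm:frati} one of the two is $\Omega(n)$. \qed
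\end{proof}

\section{An upper bound on the poly-line area of $2$-trees}\label{se:upper}

We now show that Theorem~\ref{thm:lower} is tight.

\begin{theorem}\label{thm:upper}
Every series-parallel graph with $n$ vertices has a poly-line grid drawing of width at most $3n$ and height at most $L(n)^{1+o(1)}$.
\end{theorem}

We first control only the height. We draw a strip of triangles that always continues into the heaviest branch (Lemma~\ref{lem:strip}), and we insert the other branches next to edges of sufficient span (Lemma~\ref{lem:insert}). This leads to a recurrence (Lemma~\ref{lem:recurrence}). The $x$-coordinates are made integral at the very end.

A drawing is \emph{leveled} if every vertex lies on a level and every edge is strictly $y$-monotone. Its bends and its $x$-coordinates are unrestricted.

\begin{definition}
A $2$-tree with root $uv$ \emph{fits} an integer $H\ge1$ if it has a leveled drawing with $y(u)=0$, $y(v)=H$, and $0<y(w)<H$ for all other vertices $w$.
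\end{definition}

By reflection, the order of $u$ and $v$ does not matter. A $2$-tree that fits $H$ also fits every larger integer, as we may stretch the slab between the two top levels.

The next lemma places a whole $2$-tree in the free space along one edge, much as the vacant regions are used in~\cite{BFL}.

\begin{lemma}\label{lem:insert}
Let $e$ be an edge of span at least $H$ in a leveled drawing $\Gamma$ of a $2$-tree $G$, and let $K$ be a $2$-tree that fits $H$. Then $\Gamma$ extends to a leveled drawing of $G$ with $K$ attached to $e$, in which all new vertices lie strictly between the levels of the ends of $e$.
\end{lemma}

\begin{proof}
We may assume that $e$ is the curve $x=g(y)$ for $0\le y\le\sigma$. Take a drawing showing that $K$ fits $\sigma$, with the ends of the root in the required order, and let its root be the curve $x=g'(y)$. Put $\mu(y)=\min\{y,\sigma-y\}$.

The drawing of $K$ consists of finitely many non-horizontal segments, and it meets the levels $0$ and $\sigma$ only in the ends of the root. Hence it lies in the set $|x-g'(y)|\le C\mu(y)$ for some $C>0$. The other edges of $\Gamma$ meet $e$ at most in its ends, and they leave these ends in directions different from those of $e$. Hence, for small $\varepsilon>0$, the set $|x-g(y)|\le\varepsilon\mu(y)$ with $0\le y\le\sigma$ meets $\Gamma$ only in $e$. The piecewise linear homeomorphism
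\[
 (x,y)\mapsto\Big(g(y)+\frac{\varepsilon}{C}\big(x-g'(y)\big),\,y\Big)
\]
maps the first set onto the second and the root of $K$ onto $e$. It preserves $y$-coordinates, so the image of $K$ is the desired extension. \qed
\end{proof}

A \emph{strip} is a $2$-tree with root $e_0$ and further vertices $w_1,\dots,w_p$, where $w_i$ is an apex of $e_{i-1}$ and the side edges of $w_i$ are named $e_i$ and $b_i$. We color one end of $e_0$ blue and the other red. For $i=1,\dots,p$ we give $w_i$ the color of the other end of $b_i$. Then every $e_i$ has ends of different colors. The edges $b_i$ form a blue path and a red path, which start at the two ends of $e_0$.

\begin{lemma}\label{lem:strip}
Assign levels to the vertices of a strip so that adjacent vertices get different levels and all blue vertices are below all red vertices. Then the strip has a straight-line drawing on these levels in which the interior of each of its $p$ triangles is a face.
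\end{lemma}

\begin{proof}
We add $w_1,w_2,\dots$ in this order and keep the last edge $e_i$ \emph{exposed}. This means that no point of the drawing lies directly to the right of a point of $e_i$. Initially this holds for $e_0$.

Let $e_{i-1}=ac$, with $a$ blue and $c$ red. By symmetry we assume that $w_i$ is blue, so that $b_i=aw_i$ and $e_i=cw_i$. The edge $e_{i-1}$ is exposed, and the drawing consists of finitely many non-horizontal segments. Hence, for small $\varepsilon>0$, the set
\[
 R=\{\,q+(t,\tau) : q\in e_{i-1},\ t>0,\ |\tau|\le\varepsilon t\,\}
\]
is disjoint from the drawing. Being connected and unbounded, $R$ lies in the outer face. If we place $w_i$ on its level far enough to the right, then the triangle $acw_i$ lies in $R\cup e_{i-1}$. So the drawing stays planar, the old triangles stay empty, and the new triangle is empty too.

All points directly to the right of $e_i$ belong to $R$, so they are not in the old drawing. Apart from the level of $w_i$, the edges $b_i$ and $e_i$ meet a common horizontal line only if $y(w_i)<y(a)<y(c)$. In that case $a$, and with it $b_i$, is to the left of $e_i$ once $w_i$ is far enough to the right. Thus $e_i$ is exposed. \qed
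\end{proof}

For real $N\ge0$, let $f(N)$ be the least $H$ such that every $2$-tree in which all apexes of the root have weight at most $N$ fits $H$. The function $f$ is nondecreasing, with $f(N)=1$ for $N<1$ and $f(1)=2$. The next lemma shows in particular, by induction, that it is finite.

\begin{lemma}\label{lem:recurrence}
For all $N\ge1$ and all integers $k\ge2$,
\[
 f(N)\le f(N/2)+2f(N/k)+k+2 .
\]
\end{lemma}

\begin{proof}
Put $s=f(N/k)$ and $H=f(N/2)+2s+k+2$. By Lemma~\ref{lem:insert}, the branches at the root can be inserted one at a time. So it suffices to show that a $2$-tree fits $H$ if its root $e_0$ has a single apex $w_1$, of weight at most $N$.

Given $w_i$, let $w_{i+1}$ be an apex of maximum weight among all apexes of the two side edges of $w_i$. Let $e_i$ be the side edge that carries $w_{i+1}$, and let $b_i$ be the other one. We stop at a vertex $w_p$ whose side edges have no apex, and we name them $e_p$ and $b_p$ arbitrarily. This defines a strip. An apex of $e_i$ or $b_i$ other than $w_{i+1}$ is no heavier than $w_{i+1}$ and shares no descendant with it. Hence every vertex outside the strip has weight at most $N/2$.

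We assign levels along the two paths of the strip as follows:
\[
\begin{array}{ll}
\text{blue path:}\quad & 0,\ s+1,\ 1,\ s+1,\ 1,\ \dots\\[2pt]
\text{red path:} & H,\ H-s-1,\ H-1,\ H-s-1,\ H-1,\ \dots
\end{array}
\]
We draw the strip by Lemma~\ref{lem:strip}. Every $b_i$ has span at least $s$, and every $e_i$ has span at least $H-2s-2\ge f(N/2)$.

Call an apex of $b_i$ \emph{large} if its weight exceeds $N/k$. The edge $b_i$ has fewer than $k$ large apexes. Suppose that $b_i$ is blue; the red case is symmetric. The third vertex $c$ of the $i$-th triangle of the strip is red, so $y(c)\ge H-s-1$. We place the large apexes of $b_i$ on the segment from the midpoint of $b_i$ to $c$, on distinct levels among
\[
 H-s-2,\ H-s-3,\ \dots,\ H-s-1-k .
\]
The last of these levels equals $s+1+f(N/2)$, so all the chosen points are interior to the $i$-th triangle. Joining them by segments to both ends of $b_i$ gives nested triangles inside this face, without crossings. Their side edges have span at least $f(N/2)$.

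Every missing vertex now belongs to a branch of one of two kinds.
\begin{itemize}
\item[a)] The branch is attached to some $e_i$ or to a side edge of a large apex. Its apex has weight at most $N/2$, and the edge has span at least $f(N/2)$.
\item[b)] The branch is attached to some $b_i$, and its apex is not large. Its apex has weight at most $N/k$, and the edge has span at least $f(N/k)$.
\end{itemize}
Lemma~\ref{lem:insert} inserts all these branches. Only the ends of $e_0$ reach the levels $0$ and $H$, so the $2$-tree fits $H$. \qed
\end{proof}

We can now solve the recurrence and move the drawing to the grid.

\begin{proof}[of Theorem~\ref{thm:upper}]
Let $j\ge1$ be an integer, let $N\ge1$, and assume $f(N)\le2^j$. We apply Lemma~\ref{lem:recurrence} with $k=2^j$ to each of $2N,4N,\dots,2^jN$. As $f$ is nondecreasing, we obtain
\[
 f(2^jN)\le f(N)+j\big(2f(N)+2^j+2\big)\le5j\,2^j .
\]
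Define integers by $\alpha_0=0$, $\beta_0=1$, $\alpha_{i+1}=\alpha_i+\beta_i$ and $\beta_{i+1}=\beta_i+\lceil\log(5\beta_i)\rceil$. The inequality above gives $f(2^{\alpha_i})\le2^{\beta_i}$ by induction. Take the least $i$ with $\alpha_i\ge\log n$. Lemma~\ref{lem:sequences} shows that $\alpha_i\sim\log n$ and $f(n)\le2^{\beta_i}\le L(n)^{1+o(1)}$.

So every $2$-tree with $n$ vertices has a leveled drawing of height at most $L(n)^{1+o(1)}$. Each level meets this drawing in fewer than $3n$ points, since there are $n$ vertices and $2n-3$ strictly monotone edges. We move these points to $x=1,2,\dots$, keeping their order. Then we redraw as a segment every piece of an edge between two consecutive levels. Two pieces in the same slab did not cross before, so their ends are not in opposite orders on the two levels. They do not share both ends, as the graph is simple. Hence the new drawing is planar, and it is a grid drawing of width at most $3n$. \qed
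\end{proof}

A \emph{weakly leveled} drawing~\cite{Bekos} has its vertices on levels, and each of its edges is a horizontal segment or a strictly $y$-monotone curve. The span of such a drawing is the largest span of an edge. Our two constructions also settle the bounds for this measure.

\begin{corollary}\label{cor:span}
Over all graphs with $n$ vertices and treewidth at most $2$, the worst-case minimum span of a weakly leveled planar drawing is $L(n)^{1+o(1)}$.
\end{corollary}

\begin{proof}
The upper bound holds because the span of a leveled drawing is at most its height. For the lower bound, take the $2$-tree from the proof of Theorem~\ref{thm:lower} and its subgraph $P_i$. The redrawing just described turns any weakly leveled drawing into a grid drawing on the same levels, since a horizontal edge joins two consecutive points of its level. So $P_i$ is drawn with height at least $s_i\ge L(n)^{1-o(1)}$.

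By induction, every vertex of $P_i$ is at graph distance at most $1+\sum_{j<i}(3r_j+1)$ from an end of the root. With the sequence $(\alpha_i)$ from that proof, this is at most $\alpha_i\le\log n$. Hence some edge has span $\Omega(s_i/\log n)$, which is at least $L(n)^{1-o(1)}$. \qed
\end{proof}

\section{Straight-line area of $2$-trees}\label{se:straight}

The drawings of the previous section save height by nesting triangles whose apexes lie on consecutive levels. With straight edges, such triangles leave very little area between them. We show that this loss cannot be avoided.

\begin{theorem}\label{thm:straight}
For every sufficiently large $n$ there is a $2$-tree with $n$ vertices whose straight-line grid drawings all have area $\Omega(n^{14/13})$.
\end{theorem}

We descend through the nested triangles of $T(1023,d)$. At each step, either a suitable measure of height is halved (Lemma~\ref{lem:thin}), or the area drops by a very large factor while this measure hardly grows (Lemma~\ref{lem:small}). The result is a trade-off between width and height (Corollary~\ref{cor:tradeoff}).

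Fix a straight-line grid drawing of $T(1023,d)$. For each edge $e$ of positive rank, choose $512$ nested triangles on $e$ by Lemma~\ref{lem:nested}, and let $\Delta(e)$ be the outermost one. Let $A(e)$ be the area of $\Delta(e)$ and $s(e)$ the span of $e$. The \emph{slab} of $e$ is the closed region between the levels of its ends. We put
\[
 t(e)=h(\Delta(e))-s(e),\qquad \psi(e)=\max\{s(e),\,2t(e)\}.
\]
Thus $t(e)$ is the distance of the apex of $\Delta(e)$ from the slab of $e$. Note that $h(\Delta(e))\le\frac32\psi(e)$ and $\psi(e)\le2h(\Delta(e))$.

In the next two lemmas, $e=uv$ is an edge of rank at least $2$. Its chosen triangles are $\Delta_1\subset\dots\subset\Delta_{512}=\Delta(e)$, with apexes $w_1,\dots,w_{512}$ and areas $a_1<\dots<a_{512}$. Each $a_j$ is proportional to the distance of $w_j$ from the line $uv$.

\begin{lemma}\label{lem:thin}
If $a_{j-1}\ge\frac56a_{j+1}$ for some $j$ with $1<j<512$, then a side edge $e'$ of $w_j$ satisfies $A(e')\le\frac16A(e)$ and $\psi(e')\le\frac12\psi(e)$.
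\end{lemma}

\begin{proof}
Let $e'$ be a side edge of $w_j$ of minimum span, say $e'=uw_j$. If $w_j$ lies in the slab of $e$, then $s(e')\le\frac12s(e)$. Otherwise $s(e')$ is the distance of $w_j$ from this slab, which is at most $t(e)$ because $w_j\in\Delta(e)$. In both cases $s(e')\le\frac12\psi(e)$.

Let $z$ be the apex of $\Delta(e')$, and let $D$ be the region bounded by the cycle $uw_{j-1}vw_{j+1}$. The vertex $w_j$ is interior to $D$, so the three sides of $\Delta(e')$ lie in $D$. As $D$ is a simple polygon, it contains $\Delta(e')$. Hence $A(e')\le a_{j+1}-a_{j-1}\le\frac16A(e)$.

It remains to bound $t(e')$. Let $C$ be the set of points of $\Delta_{j+1}$ that are at least as far from the line $uv$ as $w_{j-1}$. This set contains $w_j$. It is a homothetic copy of $\Delta_{j+1}$ with ratio $1-a_{j-1}/a_{j+1}\le\frac16$, so
\[
 h(C)\le\tfrac16h(\Delta(e))\le\tfrac14\psi(e).
\]
Let the rays from $u$ through $w_{j-1}$ and through $z$ meet the side $vw_{j+1}$ at $p$ and $q$, respectively. The point $p$ lies beyond $w_{j-1}$ on its ray, so $p\in C$. The segment $uz$ lies in $D$, so the ray $uz$ runs between the rays $uw_{j-1}$ and $uw_{j+1}$. Hence $q$ lies between $p$ and $w_{j+1}$, and $q\in C$.

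Now $z$ is on the segment $uq$, and $|y(q)-y(w_j)|\le h(C)$. So the distance of $z$ from the slab of $uw_j$ is at most $h(C)$. This gives $2t(e')\le\frac12\psi(e)$, as required. \qed
\end{proof}

\begin{lemma}\label{lem:small}
Let $\eta=2^{-67}$. If $a_{j-1}<\frac56a_{j+1}$ for all $j$ with $1<j<512$, then a side edge $e'$ of $w_1$ satisfies $A(e')\le\eta A(e)$ and $\psi(e')\le(1+\eta)\psi(e)$.
\end{lemma}

\begin{proof}
The inequalities for $j=3,5,\dots,511$ give $a_2<(5/6)^{255}a_{512}$. Since $\log(6/5)>0.263$ and $255\cdot0.263>67$, the ratio $\lambda=a_2/a_{512}$ is less than $\eta$. As $w_2\in\Delta(e)$, we can write $w_2=\lambda w_{512}+(1-\lambda)q$ with $q$ on the segment $uv$. So the distance of $w_2$ from the slab of $e$ is at most $\eta\,t(e)$, and $h(\Delta_2)\le s(e)+\eta\,t(e)$.

This time let $e'$ be a side edge of $w_1$ of maximum span, so that $s(e')\ge\frac12s(e)$. The vertex $w_1$ is interior to $\Delta_2$, and hence $\Delta(e')\subseteq\Delta_2$. It follows that $A(e')\le\eta A(e)$ and
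\[
 s(e')+t(e')\le s(e)+\eta\,t(e).
\]
Therefore both $s(e')$ and $2t(e')$ are at most $s(e)+2\eta\,t(e)\le(1+\eta)\psi(e)$. \qed
\end{proof}

A single quantity decreases in both cases.

\begin{corollary}\label{cor:tradeoff}
For $d\ge1$, every straight-line grid drawing of $T(1023,d)$ of width at most $W$ and height at most $H$ satisfies $WH^{65}\ge2^{66d-130}$.
\end{corollary}

\begin{proof}
Put $\Phi(e)=A(e)\,\psi(e)^{64}$. Both $\frac16\cdot2^{-64}$ and $\eta(1+\eta)^{64}$ are at most $2^{-66}$. By Lemmas~\ref{lem:thin} and~\ref{lem:small}, for every edge $e$ of rank $j\ge2$ there is thus an edge $e'$ of rank $j-1$ with $\Phi(e')\le2^{-66}\Phi(e)$.

An edge of rank $1$ has $\Phi\ge\frac12$. Indeed, a grid triangle has area at least $\frac12$, and $s$ and $t$ are nonnegative integers that are not both zero. Hence the root has $\Phi\ge\frac12\cdot2^{66(d-1)}$. On the other hand, it has $\Phi\le\frac12WH\cdot(2H)^{64}$. \qed
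\end{proof}

The theorem follows once we force the longer side to be linear.

\begin{proof}[of Theorem~\ref{thm:straight}]
Let $n\ge2^{12}$, and take the largest $d$ with $2^{11d}\le n/2$. Then $2^{11d}>n/2^{12}$, and $T(1023,d)$ has at most $2047^d\le n/2$ vertices. Add new apexes to its root until there are $n$ vertices.

Consider a straight-line grid drawing of this $2$-tree, of width $W$ and height $H$. After a rotation we may assume $W\ge H$. The graph contains $K_{2,\lceil n/2\rceil}$, so $W=\Omega(n)$ by Theorem~\ref{thm:frati}. Corollary~\ref{cor:tradeoff} gives $WH^{65}=\Omega(n^6)$. Consequently
\[
 (WH)^{65}=W^{64}\cdot WH^{65}=\Omega(n^{70}),
\]
that is, $WH=\Omega(n^{14/13})$. \qed
\end{proof}

Together with Theorem~\ref{thm:upper}, this separates the two drawing styles.

\begin{corollary}
There are $2$-trees with $n$ vertices whose minimum straight-line area exceeds their minimum poly-line area by a factor of at least $n^{1/13-o(1)}$.
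\end{corollary}

\section{Conclusions and Open Problems}\label{se:open}

We have shown that the worst-case area of poly-line grid drawings of series-parallel graphs is $n\cdot2^{(1+o(1))\sqrt{\log n\log\log n}}$, and that straight-line drawings may need area $\Omega(n^{14/13})$. The following questions remain.

\begin{enumerate}
\item What is the right exponent for straight-line drawings? Theorem~\ref{thm:straight} shows that it is larger than $1$, but the constants in Section~\ref{se:straight} were chosen to keep the proof short, and we do not expect $14/13$ to be optimal.

\item In the drawings of Theorem~\ref{thm:upper}, an edge may bend on every level that it crosses. How few bends, per edge and in total, are compatible with area $n^{1+o(1)}$?

\item The graphs of Theorem~\ref{thm:straight} have vertices of linear degree. Do series-parallel graphs of bounded degree have straight-line drawings of area $n^{1+o(1)}$?
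\end{enumerate}

\end{document}
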